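\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{A determinant for the cogrowth series of a free product of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cogrowth series of a group counts, by length, the words in a generating set that represent the identity. Bell, Liu and Mishna used free probability to bound the degree and height of the minimal polynomial of this series for a free product of finite groups. We give a short, elementary proof of their theorem, with a smaller bound. Sorting words by their last letter produces a null vector of an explicit matrix, and the determinant of that matrix is the required polynomial. Their explicit equations and their gap theorem follow from the same identity.
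\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $G$ be a group and let $S$ be a finite generating set, not necessarily symmetric. Each word over the alphabet $S$ has a \emph{value} in $G$, the product of its letters. If $a_n$ words of length $n$ have value $1$, then the \emph{cogrowth series} is
\[
F(t)=F_{G;S}(t):=\sum_{n\ge 0}a_nt^n .
\]
By theorems of Muller and Schupp~\cite{MS} and of Chomsky and Sch\"utzenberger~\cite{CS}, this series is algebraic when $G$ is virtually free; see~\cite{AER} for a recent account of the subject. For free products of finite groups, Bell, Liu and Mishna~\cite[Theorem~1.1]{BLM} bounded the size of an equation satisfied by $F$. Our purpose is to give a simpler proof of their result, in the following stronger form.

\begin{theorem}\label{thm:bound}
Let $G=G_1^{\star m_1}\star\cdots\star G_r^{\star m_r}$, where each $G_i$ is a finite group with generating set $S_i$ and each $m_i$ is a positive integer. Let $S\subseteq G$ be the union of the copies of the sets $S_i$ in all the free factors, and write $\Delta_i$ for the sum of the degrees of the irreducible complex representations of $G_i$. Then there is a nonzero $\Lambda\in\Q[t,z]$ such that $\Lambda(t,F_{G;S}(t))=0$ and
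\[
\deg_t\Lambda,\ \deg_z\Lambda\ \le\ \Delta_1\cdots\Delta_r .
\]
Thus $F_{G;S}$ is algebraic, with degree and height bounded independently of $m_1,\ldots,m_r$.
\end{theorem}

The bound in~\cite{BLM} is larger by the factor $1+\sum_i 1/\Delta_i$. Our proof rests on one counting lemma, which also gives the other two theorems stated in the introduction of~\cite{BLM}.

\begin{theorem}[{\cite[Theorem~1.2]{BLM}}]\label{thm:examples}
In each free product below, let $S$ consist of one generator of each finite factor, and of a generator and its inverse for each factor $\Z$.
\begin{enumerate}[label=(\alph*)]
\item For $G=(\Z/d\Z)^{\star m}$ with $d,m\ge2$, the series $F$ is determined by
\[
m^dt^dF^d=(F-1)(F+m-1)^{d-1},\qquad F(0)=1 .
\]
Its radius of convergence is $(d-1)^{(d-1)/d}/\bigl(d(m-1)^{1/d}\bigr)$.
\item For $G=(\Z/2\Z)^{\star m}\star\Z^{\star \ell}$ with $k:=m+2\ell\ge2$, it is determined by
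\[
k^2t^2F^2=(F-1)(F+k-1),\qquad F(0)=1 .
\]
Its radius of convergence is $1/(2\sqrt{k-1})$.
\item For $G=\Z/2\Z\star\Z/n\Z$ with $n\ge2$, we have $F=(1-tD)/((1-tD)^2-t^2)$, where $D=t^{n-1}+\cdots$ is the only power series satisfying
\[
t^{n-1}(1-tD)^{n-1}=(1-tD-t^2)^{n-1}D .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{BLM}}]\label{thm:gap}
For any group $G$ with a nonempty finite symmetric generating set $S$, the radius of convergence $\rho$ of $F_{G;S}$ satisfies $\rho^{-1}\in\{1,2\}\cup[2\sqrt2,\infty)$.
\end{theorem}

The proof of the bound in~\cite{BLM} passes from the rational cogrowth series of the factors to the compositional inverses of their Cauchy transforms, and adds these using the $R$-transform theorem of free probability. It then forms a Kronecker sum of companion matrices whose entries are rational functions, estimates the numerators and denominators in its characteristic polynomial, and changes variables to return to $F$. We keep the Kronecker sum and remove the other steps. The point is that the generating functions of the words with values in one factor already form an eigenvector of $tFA_i-B_i$, for two \emph{constant} matrices $A_i$ and $B_i$, and that the eigenvalues add up to $F-1$. This leads to the formula
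\begin{equation}\label{eq:det}
\Lambda(t,z)=\det\bigl((z-1)I-tzA+B\bigr)
\end{equation}
with constant matrices $A$ and $B$, in which both degree bounds are visible.

The two tools that we use are classical. The first is to cut a walk on a free product at a vertex through which it must pass. This underlies the functional equation found independently by Woess~\cite{Woess86}, Cartwright and Soardi~\cite{CaSo}, McLaughlin~\cite{McL} and, in the setting of free probability, Voiculescu~\cite{Voi}. Our Lemma~\ref{lem:linear} is a linear form of the relations in~\cite[Proposition~9.18]{Woess00}, and we prove it from scratch. The second is that eigenvalues add under Kronecker sums, a device used for free convolutions by Rao and Edelman~\cite{RE} before~\cite{BLM}. What we contribute is the eigenvector reading of the first tool, which lets the second be applied to it directly. In related work, Aomoto and Kato~\cite{AK} described the algebraic curve of the Green function on free products of cyclic groups, and Watanabe~\cite[\S10]{Wat} studies generic irreducibility and the exact degree for these curves and for free convolutions of finitely supported measures. As reported in~\cite{BLM}, Liu~\cite{Liu} improved their bound slightly for cyclic factors, and cases of Theorem~\ref{thm:examples} go back to Kuksov~\cite{Kuk} and Alkauskas~\cite{Alk}.

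The paper is arranged as follows. In \S\ref{sec:system} we prove the counting lemma, and in \S\ref{sec:examples} we deduce Theorem~\ref{thm:examples}. Theorem~\ref{thm:bound} is proved in \S\ref{sec:proof} and Theorem~\ref{thm:gap} in \S\ref{sec:gap}. A reader interested only in Theorem~\ref{thm:bound} needs just Lemma~\ref{lem:linear} and \S\ref{sec:proof}.

\section{A last-letter decomposition and a linear system}
\label{sec:system}

Throughout this section, $G=H\star K$ and the finite set $S$ is the disjoint union of $T\subseteq H$ and $T'\subseteq K$. For $g\in G$, let $f_g\in\Z[[t]]$ count by length the words over $S$ with value $g$, so that $f_1=F$. Put
\[
\alpha=\sum_{s\in T}s\in\Q[H],\qquad
u=\sum_{h\in H}f_h\,h\in\Q[H][[t]],\qquad
y=t\sum_{s\in T}f_{s^{-1}} .
\]
The series $y$ counts the words with value $1$ whose last letter lies in $T$. We write $\phi$ for the map that takes the coefficient of the identity element, so $\phi(u)=F$.

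\begin{lemma}\label{lem:linear}
In $\Q[H][[t]]$ we have
\begin{equation}\label{eq:linear}
u\,(1+y-tF\alpha)=F .
\end{equation}
\end{lemma}

\begin{proof}
Let $h\in H$ and $k\in K$. Every word with value $hk$ has a prefix with value $h$. This is clear if $h=1$ or $k=1$. Otherwise, take the shortest prefix whose value has a normal form consisting of $h$ followed by at least one more syllable. Removing one letter can only append, alter or delete a final syllable, so the preceding prefix has value $h$.

Cutting at the shortest prefix with value $h$ gives $f_{hk}=p_hf_k$, where $p_h$ counts the words with value $h$ that have no shorter prefix with this value. In particular $f_h=p_hF$, and so
\begin{equation}\label{eq:cut}
Ff_{hk}=f_hf_k .
\end{equation}

Next, sorting the words with value $h$ by their last letter gives
\begin{equation}\label{eq:last}
f_h=\delta_{h,1}+t\sum_{s\in T}f_{hs^{-1}}+t\sum_{s\in T'}f_{hs^{-1}} .
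\end{equation}
For $h=1$ this says that $t\sum_{s\in T'}f_{s^{-1}}=F-1-y$. Multiplying \eqref{eq:last} by $F$ and applying \eqref{eq:cut} to its last sum, we therefore get
\[
Ff_h=F\delta_{h,1}+tF\sum_{s\in T}f_{hs^{-1}}+(F-1-y)f_h .
\]
After $Ff_h$ is cancelled, this is the equality of the coefficients of $h$ in \eqref{eq:linear}.
\end{proof}

\subsection{Examples}
\label{sec:examples}

Write $w=tF$. By Lemma~\ref{lem:linear} we have $u=F(1+y-w\alpha)^{-1}$. Applying $\phi$ and cancelling $F$ recovers the classical equation
\[
1+y=F_{H;T}\bigl(w/(1+y)\bigr).
\]

\begin{example}\label{ex:cyclic}
If $H=\Z/d\Z$ and $T$ is a single generator, then $F_{H;T}(t)=1/(1-t^d)$, and so
\begin{equation}\label{eq:cyclic}
y(1+y)^{d-1}=w^d .
\end{equation}
If $H=\Z$ and $T$ consists of a generator and its inverse, then $F_{H;T}(t)=(1-4t^2)^{-1/2}$, and so $(1+y)^2=1+4w^2$. In this case $y/2$ satisfies \eqref{eq:cyclic} with $d=2$.
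\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
In each case $F-1$ is the sum of the series $y$ attached to the free factors. The uniqueness statements hold because the constant term is a simple root of the relevant equation at $t=0$, so that the other coefficients are determined recursively.

(a) By symmetry $y=(F-1)/m$, and \eqref{eq:cyclic} becomes the stated equation. Put $q=(m-1)y/F$. Then $1+y=F(1-q)$, whence
\[
q(1-q)^{d-1}=(m-1)t^d,\qquad F=\sum_{j\ge0}\Bigl(\frac{mq}{m-1}\Bigr)^{j}.
\]
Lagrange inversion gives $q=\sum_{n\ge1}\frac1n\binom{dn-2}{n-1}(m-1)^nt^{dn}$. By the ratio test, the radius of convergence $\beta$ of $q$ satisfies $(m-1)\beta^d=(d-1)^{d-1}/d^d$. On $[0,\beta)$ we have $q<1/d$, since $q(0)=0$ and $q(t)=1/d$ would force $t=\beta$. Hence $mq/(m-1)<1$ on this interval, and $F$ converges there. As $F$ dominates $q$ coefficientwise, its radius is exactly $\beta$.

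(b) Let $\eta$ be the unique series with $\eta(1+\eta)=w^2$ and zero constant term. By Example~\ref{ex:cyclic}, $F-1=k\eta$. So $F$ satisfies the equation in (a) for $(\Z/2\Z)^{\star k}$, and (a) applies.

(c) Write the series $y$ of the two factors as $wC$ and $wD$. From $F=1+wC+wD$ we get $F=1/(1-tC-tD)$, as well as $1+wC=F(1-tD)$ and $1+wD=F(1-tC)$. The two instances of \eqref{eq:cyclic} now read $C(1-tD)=t$ and $D(1-tC)^{n-1}=t^{n-1}$. Substituting $C=t/(1-tD)$ finishes the proof.
\end{proof}

\section{Bounding the degree and the height}
\label{sec:bounds}

\subsection{A determinant that annihilates the cogrowth series}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Suppose first that $1\notin S$. Apply Lemma~\ref{lem:linear} with $H$ a copy of $G_i$, with $T$ its copy of $S_i$, and with $K$ the free product of all the other factors. Call the resulting objects $\alpha_i$, $u_i$ and $y_i$. Permuting the copies of $G_i$ preserves $S$, so $y_i$ does not depend on the copy. Every nonempty word ends in a letter from exactly one factor, and therefore
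\begin{equation}\label{eq:sum}
F-1=m_1y_1+\cdots+m_ry_r .
\end{equation}

Let $V_i=\Q[\alpha_i]$ be the span of $1,\alpha_i,\alpha_i^2,\ldots$ in $\Q[G_i]$. The direct sum of the irreducible representations of $G_i$ is a faithful $\C[G_i]$-module of dimension $\Delta_i$. By the Cayley--Hamilton theorem, $1,\alpha_i,\ldots,\alpha_i^{\Delta_i}$ are linearly dependent over $\C$, and hence over $\Q$. Thus $\dim V_i\le\Delta_i$.

The series $1+y_i-tF\alpha_i$ has constant term $1$, so it is invertible in $V_i[[t]]$, and \eqref{eq:linear} shows that $u_i\in V_i[[t]]$. Define two linear maps from $V_i$ to itself by
\[
A_iv=v\alpha_i,\qquad B_iv=v-\phi(v)\cdot1 .
\]
Since $\phi(u_i)=F$, equation \eqref{eq:linear} is the eigenvector equation
\begin{equation}\label{eq:eigen}
(tFA_i-B_i)\,u_i=y_i\,u_i .
\end{equation}

On the space $V_1\otimes\cdots\otimes V_r$, of dimension $N\le\Delta_1\cdots\Delta_r$, put
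\[
A=\sum_{i=1}^r m_iA_i,\qquad B=\sum_{i=1}^r m_iB_i,
\]
where $A_i$ and $B_i$ act on the $i$th tensor factor. Extend scalars to $\Q[[t]]$. The vector $U=u_1\otimes\cdots\otimes u_r$ is nonzero, as its constant term is $1\otimes\cdots\otimes1$. By \eqref{eq:eigen} and \eqref{eq:sum},
\[
(tFA-B)\,U=\Bigl(\sum_{i=1}^r m_iy_i\Bigr)U=(F-1)\,U .
\]
Hence $\Lambda(t,z)=\det\bigl((z-1)I-tzA+B\bigr)\in\Q[t,z]$ vanishes at $z=F$. It is an $N\times N$ determinant whose entries have degree at most $1$ in each variable, so $\deg_t\Lambda\le N$ and $\deg_z\Lambda\le N$. It is nonzero because $\Lambda(0,z)$ is monic of degree $N$.

If $1\in S$, take $T=S_i\setminus\{1\}$ and put the letter $1$ in $T'$. Then \eqref{eq:sum} gains the term $tF$ on the right, and the same proof works with $A+I$ in place of $A$.
\end{proof}

\subsection{Computing with the determinant}

\begin{example}
For $(\Z/d\Z)^{\star m}$ as in Theorem~\ref{thm:examples}(a), use the group elements as a basis of $V_1$. Then $A$ is $m$ times a cyclic permutation matrix and $B=\operatorname{diag}(0,m,\ldots,m)$, so \eqref{eq:det} is
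\[
\Lambda(t,z)=(z-1)(z+m-1)^{d-1}-m^dt^dz^d .
\]
For $m\ge2$ this is a primitive polynomial in $t$ over $\Q[z]$, and it is irreducible by Eisenstein's criterion at $z-1$. It has degree $d=\Delta_1$ in each variable, so both bounds in Theorem~\ref{thm:bound} are attained.
\end{example}

\begin{remark}
A variant of the bound in~\cite[Theorem~3.2]{BLM} replaces $\Delta_i$ by $e_i=\max\{1+\deg P_i,\deg Q_i\}$, where $F_{G_i;S_i}=P_i/Q_i$. Our proof gives the bound $e_1\cdots e_r$ here too. Let $\sigma_i=\sum_{s\in S_i}s$, which generates $V_i$, and let $R_i(x)=x^{e_i}Q_i(1/x)$. The coefficient of $t^{n+e_i}$ in $Q_iF_{G_i;S_i}=P_i$ shows that $\phi(\sigma_i^nR_i(\sigma_i))=0$ for all $n\ge0$. So $\phi$ vanishes on the ideal $J_i=R_i(\sigma_i)V_i$, which is therefore stable under $A_i$ and $B_i$ and does not contain $1$. We may then read \eqref{eq:eigen} in the space $V_i/J_i$, whose dimension is at most $e_i$.
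\end{remark}

\section{The gap in the radii of convergence}
\label{sec:gap}

The inequality in the following proof is due to Kesten~\cite{Kes}. As in~\cite{BLM}, we compare $G$ with a free product that maps onto it.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $k=|S|$. If $k=1$, the generator squares to $1$ and $\rho=1$. Otherwise, suppose that $S$ consists of $m$ self-inverse elements and $\ell$ pairs of distinct mutually inverse elements, so that $k=m+2\ell$. The group in Theorem~\ref{thm:examples}(b) has a homomorphism to $G$ that carries its generating set bijectively onto $S$. Words with value $1$ keep that value, and there are $k^n$ words of length $n$ in all. Hence
\[
2\sqrt{k-1}\le\rho^{-1}\le k .
\]
This gives $\rho^{-1}=2$ when $k=2$, and $\rho^{-1}\ge2\sqrt2$ when $k\ge3$.
\end{proof}

\end{document}
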